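\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\title{Chain duality for modules over small categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{{\mathbb A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\uZ}{\underline{\Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mod}{\text{-mod}}
\DeclareMathOperator{\ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\maketitle

\begin{abstract}
Ranicki's chain duality over a finite simplicial complex is given by a tensor product formula which makes sense over any small category $K$. We determine all small categories for which such a formula yields a chain duality, and we classify the resulting dualities. No finiteness is assumed. The criterion is that each object has finitely many faces, none with a nontrivial endomorphism, that the factorizations of each noninvertible morphism form a homology sphere, and that two classes in $H^1(K;\Z)$ and $H^2(K;\Z/2)$ vanish.

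Over an arbitrary poset, every chain duality which respects supports is one of these, up to equivalence and sign.
\end{abstract}

\section{Introduction}

Surgery theory rests on two algebraic dualities. The first is global: Wall \cite{Wall} placed the surgery obstruction in the $L$-groups of a group ring, with the involution twisted by an orientation character. The second is local: Ranicki \cite{Ran} described normal invariants by chain complexes spread out over the simplices of a finite simplicial complex. There the dual of a module is a chain complex, and he introduced the notion of chain duality to allow for this. The assembly map leads from the second setting to the first.

Both are instances of one construction. For a small category $K$, let $\Z(K)\Mod$ be the category of finitely generated free modules over $K$. If $K$ is a group, or the set of simplices of a finite complex with either of its two orders, the duality $T$ is described by a formula
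\begin{equation}\label{diag}
\Hom(TM,N)\cong W\otimes_K(M\otimes N).
\end{equation}
Here $W$ is a chain complex of $K^{\op}$-modules, $M\otimes N$ is formed object by object, and the symmetry of the duality interchanges $M$ and $N$. We call a chain duality of this form {\em diagonal}. We will find all small categories which carry one, and all the diagonal chain dualities which they carry.

Several cases of existence are known. For finite simplicial complexes it was asserted in \cite[Proposition 5.1]{Ran}. Proofs were given by Adams-Florou and Macko \cite{AM}, who allow ball complexes, by Connolly \cite{Con}, and by Davis and Rovi \cite{DR}, whose main theorem it is. We take formula \eqref{diag} and much of our language from \cite{DR}. Ranicki and Weiss \cite{RW} treat $\Delta$-sets, and Macko and Weiss \cite{MW} twist the duality by a double cover. Dylda and Macko \cite{DM} have begun to extend the assembly formalism to regular CW-complexes. For stable $\infty$-categories see \cite{CDH}, and see \cite[Definition 2.6]{NS} for a related self-duality condition on an indexing category.

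The closest converse results concern sheaves on finite posets. Extending work of Curry \cite{Cur}, Aoki \cite[Theorem A]{Aoki} showed that global sections define a perfect pairing on a finite poset $P$ exactly when each $P_{<p}$ is Gorenstein*. Sancho de Salas and Torres Sancho \cite{ST} (see also \cite{San}) allow an arbitrary dualizing object, called a canonical complex. They prove that it is unique up to a shift and an invertible sheaf. They show that if it exists, then there is a codimension function and all open intervals are homology spheres, and that these conditions suffice when the poset has a least or a greatest element. For finite posets, our sphere condition, our first obstruction and our uniqueness statement are parallel to theirs. We go further in two directions. Our criterion is necessary and sufficient globally, and this requires a second obstruction, which is nonzero on a poset with fourteen elements. It also applies to every small category, with automorphisms, parallel arrows and noninvertible endomorphisms all permitted. The necessary finiteness is part of the conclusion.

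The paper is arranged as follows. Sections \ref{sec:CD} and \ref{sec:K} set up chain dualities and chain complexes over a category. Section \ref{sec:sph} introduces {\em spherical} categories. In such a category each under category $\sigma/K$ is equivalent to a finite category with no nontrivial endomorphisms, and the proper factorizations of each noninvertible morphism form a complex with the homology of a sphere of its own dimension. To a spherical category we attach classes $v(K)\in H^1(K;\Z)$ and $w(K)\in H^2(K;\Z/2)$. They vanish, for example, for the category of cells of any regular CW-complex with a group action, whatever the stabilizers. Section \ref{sec:cells} studies the dual cells of a category, and Section \ref{sec:T} uses them to construct chain dualities. Section \ref{sec:nec} proves the converse, and so completes the proof of the main theorem.

\begin{theorem}\label{main}
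Let $K$ be any small category.
\begin{enumerate}
\item $\Z(K)\Mod$ admits a diagonal chain duality if and only if $K$ is spherical, $v(K)=0$, and $w(K)=0$.
\item In that case $H^0(K;\Z)\times H^1(K;\Z/2)$ acts freely and transitively on the equivalence classes of diagonal chain dualities. Each of these dualities induces a chain duality on $\A(K)$, for every additive category with chain duality $\A$.
\end{enumerate}
\end{theorem}

Some condition on the duality is needed. The poset $0<1<2$ is not spherical, but its order-reversing involution gives it a chain duality. For posets, Section \ref{sec:local} shows that it is enough to ask the duality to be {\em local}, meaning that it does not enlarge the support of a free module.

\begin{theorem}\label{local}
Let $K$ be any poset. Then $\Z(K)\Mod$ admits a local chain duality if and only if $K$ is spherical, $v(K)=0$, and $w(K)=0$. Every local chain duality is equivalent to $(T,s\tau)$, where $(T,\tau)$ is a diagonal chain duality, unique up to equivalence, and $s:K\to\{\pm1\}$ is a uniquely determined locally constant function.
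\end{theorem}

\section{Chain duality}\label{sec:CD}

Let $\A$ be an additive category and $\ch(\A)$ its category of finite chain complexes. We write $\Hom(C,D)$ for the Hom complex, and $(\Sigma^nC)_k=C_{k-n}$. A {\em weak equivalence} of complexes in an abelian category is a homology isomorphism. The following is Ranicki's definition \cite[Definition 1.1]{Ran}, in the form given in \cite[Section 2]{DR}.

\begin{definition}
A {\em chain duality functor} on $\A$ is an additive functor $T:\A^{\op}\to\ch(\A)$ with natural chain isomorphisms
$$\tau:\Hom(TA,A')\to\Hom(TA',A),\qquad \tau^2=\id.$$
Both are extended to $\ch(\A)$ by taking total complexes. Put $e_C=\tau(\id_{TC}):T^2C\to C$. The pair $(T,\tau)$ is a {\em chain duality} if every $e_C$ is a chain homotopy equivalence.
\end{definition}

\begin{lemma}\label{ff}
A chain duality functor is a chain duality if and only if
$$T:\A(A,A')\to\Hom(TA',TA)$$
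is a weak equivalence for all $A,A'\in\A$. In that case $T:\Hom(C,D)\to\Hom(TD,TC)$ is a weak equivalence for all $C,D\in\ch(\A)$.
\end{lemma}

\begin{proof}
Naturality gives $\tau(Tu)=u\circ e_C$ for $u\in\Hom(C,D)$. This proves necessity and the last assertion. Conversely, let $E$ be the mapping cone of $e_A$. The hypothesis says that $\Hom(E,A')$ is acyclic for all $A'$. By induction on the length of $D$, so is $\Hom(E,D)$ for all $D\in\ch(\A)$. Taking $D=E$ shows that $E$ is contractible. An induction on the length of $C$ passes from the maps $e_A$ to $e_C$.
\end{proof}

\section{Chain complexes over a category}\label{sec:K}

Let $K$ be a small category. Its cohomology is that of its nerve. A {\em $K$-module} is a covariant functor from $K$ to abelian groups, and $\uZ$ is the constant module. Put
$$P_\sigma=\Z[K(\sigma,-)],\qquad P^\sigma=\Z[K(-,\sigma)].$$
By Yoneda's Lemma we identify an element $m\in M(\sigma)$ with a map $m:P_\sigma\to M$. The category $\Z(K)\Mod$ consists of the finite sums of modules $P_\sigma$; see \cite[Section 4]{DR} for a description by $K$-based abelian groups. The symbol $\otimes$ denotes the objectwise tensor product over $\Z$, and $\otimes_K$ denotes the tensor product of a $K^{\op}$-module with a $K$-module.

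The {\em pairing} of a chain duality functor $T$ on $\Z(K)\Mod$ is
$$B_T(\sigma,\rho)=\Hom(TP_\sigma,P_\rho).$$
It is a complex of $(K\times K)^{\op}$-modules, which we call bimodules. It carries a {\em symmetry}, that is, a natural chain isomorphism $\tau:B_T(\sigma,\rho)\to B_T(\rho,\sigma)$ whose square is the identity. The complex $B_T(\sigma,-)$ is a finite complex of finitely generated free $K^{\op}$-modules, and $TP_\sigma$ is its dual. Ranicki's symmetric and quadratic structures are defined from the pairing and its symmetry, which motivates the first of the following notions.

\begin{definition}
Two chain duality functors on $\Z(K)\Mod$ are {\em equivalent} if their pairings are joined by a zigzag of weak equivalences of bimodule complexes with symmetry.

A chain duality functor is {\em diagonal} if there are a chain complex $W$ of $K^{\op}$-modules and a chain isomorphism \eqref{diag}, natural in $M,N\in\Z(K)\Mod$, which carries $\tau$ to the interchange of $M$ and $N$.
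\end{definition}

For an additive category $\A$, let $\A(K)$ be the category of finite formal sums of symbols $A\otimes P_\sigma$, with
$$\Hom(A\otimes P_\sigma,A'\otimes P_\rho)=\A(A,A')\otimes\Hom(P_\sigma,P_\rho).$$
For the two posets of simplices of a finite complex $X$, these are Ranicki's categories $\A_*(X)$ and $\A^*(X)$.

\begin{proposition}\label{coeff}
Chain dualities on $\A$ and on $\Z(K)\Mod$ determine a chain duality on $\A(K)$.
\end{proposition}

\begin{proof}
Put $T(A\otimes P)=TA\otimes TP$. Then
$$\Hom(T(A\otimes P),A'\otimes P')=\Hom(TA,A')\otimes\Hom(TP,P'),$$
and we take the symmetry $\tau\otimes\tau$. The map in Lemma \ref{ff} is a tensor product of two weak equivalences. The second is a map of bounded complexes of free abelian groups, so the tensor product is a weak equivalence.
\end{proof}

We think of the objects of $K$ as cells, with morphisms pointing from a cell to its faces.

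\begin{definition}
A {\em face} of $\sigma$ is an equivalence class of morphisms with source $\sigma$, where $f\sim uf$ for each isomorphism $u$. The category $K$ is {\em closure-finite} if
\begin{enumerate}[(F1)]
\item $gf=f$ implies that $g$ is an identity, and
\item every object has finitely many faces.
\end{enumerate}
\end{definition}

\begin{lemma}
Let $K$ be closure-finite. Then every endomorphism is invertible, and if $gf$ is invertible then so are $f$ and $g$. For a given morphism $h$, there is a bound on the $n$ for which $h$ is a composite of $n$ noninvertible morphisms.
\end{lemma}

\begin{proof}
If $e$ is an endomorphism, (F2) gives $e^n=ue^m$ with $m>n$ and $u$ invertible. Then $ue^{m-n}=\id$ by (F1), so $e$ is invertible. If $gf$ is invertible, the idempotent $f(gf)^{-1}g$ is therefore an identity, so $f$ and $g$ are invertible. Finally, if $h=f_n\cdots f_1$ with no $f_i$ invertible, then by (F1) the morphisms $f_i\cdots f_1$ represent distinct faces.
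\end{proof}

The largest such $n$ is the {\em length} $\ell(h)$, and isomorphisms have length zero. A {\em dimension function} is an integer-valued function $d$ on objects with $\ell(f)=d(\sigma)-d(\rho)$ for every $f:\sigma\to\rho$. It defines a natural filtration of each module $M$: let $F_kM(\sigma)$ be $M(\sigma)$ if $d(\sigma)\le k$, and zero otherwise. We write $\gr_k=F_k/F_{k-1}$.

Suppose only that every split monomorphism of $K$ is invertible. Then the noninvertible morphisms span a submodule $R_\sigma\subset P_\sigma$, and we put $S_\sigma=P_\sigma/R_\sigma$. These modules are familiar from the theory of EI-categories \cite{Luck}. A basis of $S_\sigma(\rho)$ is given by the isomorphisms $u:\sigma\to\rho$, and noninvertible morphisms act by zero. For each module $M$ there is a natural isomorphism
\begin{equation}\label{untwist}
M(\sigma)\otimes S_\sigma\xrightarrow{\cong}M\otimes S_\sigma,\qquad m\otimes u\mapsto um\otimes u.
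\end{equation}
The automorphism group $G_\sigma$ acts on $S_\sigma$ by $g\cdot u=ug^{-1}$. Under \eqref{untwist}, the diagonal action on the left corresponds to the action on the factor $S_\sigma$ on the right.

We will need a natural form of the comparison between singular and cellular chains. The construction is Deligne's d\'ecalage \cite{Del}.

\begin{lemma}\label{dec}
Let $E$ be a chain complex with a finite filtration such that $\gr_kE$ has homology only in degree $k$. Let $E^c_k=H_k(\gr_kE)$, with the connecting homomorphisms as differentials. There are weak equivalences $E\leftarrow E'\to E^c$, natural for filtered chain maps.
\end{lemma}

\begin{proof}
Put $E'_k=\{x\in F_kE_k\mid\partial x\in F_{k-1}E\}$. The hypothesis implies that $H_k(F_kE)\to H_k(E)$ is onto, that $H_k(F_{k+1}E)\to H_k(E)$ is injective, and that $H_k(F_{k-1}E)=0$. The first two facts show that $E'\to E$ is a weak equivalence. The map $E'\to E^c$ is onto, with kernel $F_{k-1}E_k+\partial F_kE_{k+1}$ in degree $k$. The third fact shows that this kernel is acyclic.
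\end{proof}

\section{Spherical categories}\label{sec:sph}

Let $K$ be closure-finite. A {\em factorization} of a morphism $h$ is a pair $(g,f)$ with $h=gf$. A morphism of factorizations $(g,f)\to(g',f')$ is a morphism $a$ of $K$ with $af=f'$ and $g'a=g$. Let $J_h$ be a skeleton of this category. By (F1) its only endomorphisms are identities. It is finite, because by (F1) the solutions $a$ of an equation $af=f'$ represent distinct faces.

The object $(h,\id)$ is initial and $(\id,h)$ is terminal. For noninvertible $h$, let $I_h$ be the full subcategory of $J_h$ on the remaining objects. The nondegenerate $k$-simplices of its nerve correspond to the ways of writing $h$ as a composite of $k+2$ noninvertible morphisms, up to isomorphisms of the intermediate objects. So the nerve has dimension $\ell(h)-2$. When $K$ is a poset, $I_h$ is an open interval.

\begin{definition}
A small category is {\em spherical} if it is closure-finite and, for each noninvertible $h$, the nerve of $I_h$ has the integral homology of $S^{\ell(h)-2}$. Here $S^{-1}=\emptyset$.
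\end{definition}

Let $K$ be spherical. A {\em flag} of a noninvertible $h$ is an expression of $h$ as a composite of morphisms of length one, again up to isomorphisms of the intermediate objects. An isomorphism is regarded as having a single flag. Flags $\phi$ of $f$ and $\psi$ of $g$ compose to a flag $\psi\phi$ of $gf$.

A morphism of length two has exactly two flags. A {\em move} on a flag takes two consecutive factors whose composite has length two and replaces them by the other flag of that composite. A {\em sign function} for $h$ is a function from its flags to $\{\pm1\}$ which changes sign under every move.

\begin{lemma}\label{flags}
In a spherical category, any two flags of a morphism are related by moves, $\ell(gf)=\ell(g)+\ell(f)$, and each morphism has exactly two sign functions.
\end{lemma}

\begin{proof}
We prove the first claim by induction on $\ell(h)$. It is clear for $\ell(h)\le2$. If $\ell(h)\ge3$, every flag passes through an object of $I_h$. By induction, the flags through a given object are related by moves. Two objects joined by a morphism lie on a common flag, and $I_h$ is connected, so the claim follows. Hence every flag of $h$ has $\ell(h)$ factors, which gives the second claim.

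The last claim is clear for $\ell(h)\le2$. For $\ell(h)\geq 3$ the flags are the top simplices of $I_h$. A simplex of codimension one has exactly one factor of length two. It is therefore a face of exactly two top simplices, which are distinct by (F1) and related by a move. It occurs with the same sign in both of their boundaries. Thus the top cycles of $I_h$ are the integer-valued functions on flags which change sign under moves. There is a nonzero one, and by the first claim it has constant absolute value and is determined by one of its values.
\end{proof}

By the lemma, $\ell$ is a $1$-cocycle on the nerve of $K$. Next, choose a sign function $c_h$ for each morphism $h$. For composable $f$ and $g$, define $w(g,f)=\pm1$ by
$$c_{gf}(\psi\phi)=w(g,f)\,c_g(\psi)\,c_f(\phi).$$
A move on $\phi$ or on $\psi$ changes the sign of both sides, so $w(g,f)$ does not depend on the flags. Since composition of flags is associative, $w$ is a $2$-cocycle. A different choice of the $c_h$ changes it by a coboundary.

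\begin{definition}
The {\em obstruction classes} of a spherical category are the class $v(K)\in H^1(K;\Z)$ of $\ell$ and the class $w(K)\in H^2(K;\Z/2)$ of $w$.
\end{definition}

\begin{definition}
An {\em incidence system} $o$ on a closure-finite category consists of a dimension function $d$ and an integer $[f]$ for each morphism of length at most one, such that
\begin{enumerate}[(O1)]
\item $[\id]=1$, and $[gf]=[g][f]$ whenever $\ell(gf)\le1$;
\item $\sum_{(g,f)\in I_h}[g][f]=0$ whenever $\ell(h)=2$.
\end{enumerate}
It is an {\em orientation} if every $[f]$ is $\pm1$. Two incidence systems are {\em isomorphic} if they have the same $d$ and there are signs $s(\sigma)$ with $[f]'=s(\rho)[f]s(\sigma)$ for all $f:\sigma\to\rho$ of length at most one.
\end{definition}

For posets, signs satisfying (O2) are the balanced colorings of \cite{Cha} and the sign assignments of \cite{CCD}. Both papers relate their existence to a second cohomology group.

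\begin{proposition}\label{torsor}
A spherical category has an orientation if and only if $v(K)=0$ and $w(K)=0$. The group $H^0(K;\Z)\times H^1(K;\Z/2)$ then acts freely and transitively on the isomorphism classes of orientations.
\end{proposition}

\begin{proof}
A dimension function is, up to sign, a $0$-cochain with coboundary $\ell$. One exists exactly when $v(K)=0$, and they then form a torsor under $H^0(K;\Z)$.

Given signs $[f]$ satisfying (O1) and (O2), put $c_h(f_n,\dots,f_1)=\prod_i[f_i]$, and $c_u=[u]$ for an isomorphism $u$. This is a family of sign functions with $w(g,f)=1$ for all $f$ and $g$. Conversely, such a family restricts to signs satisfying (O1) and (O2), and the two constructions are inverse. Such families exist exactly when $w(K)=0$, and they then form a torsor under the group of $1$-cocycles with values in $\{\pm1\}$. Isomorphism of orientations is the action of the coboundaries.
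\end{proof}

\begin{example}\label{Gcx}
Let a group $G$ act on a regular CW-complex $X$, permuting the cells. Let $K$ have the cells as objects, with $K(\sigma,\rho)=\{g\in G\mid\rho\subset g\sigma\}$. This category is closure-finite. Each $I_h$ is an open interval in the poset of cells. It is a link in the barycentric subdivision of the boundary of a cell, so $K$ is spherical. Orient the cells, let $d$ be the dimension, and let $[g]$ be the coefficient of $\rho$ in $g_*\sigma$ or in $\partial g_*\sigma$, according as $\ell(g)$ is $0$ or $1$. This is an orientation of $K$. Nothing is required of the stabilizers, and $X$ need not be locally finite or finite-dimensional. If $X$ is a point, then $K=G$, and an orientation is an integer together with a character $G\to\{\pm1\}$.
\end{example}

\begin{example}\label{opp}
If $K$ and $K^{\op}$ are both closure-finite, then one is spherical if and only if the other is, and replacing $d$ by $-d$ matches their orientations. So both posets of simplices of a finite complex satisfy the conditions of Theorem \ref{main}, and we recover the two cases of \cite[Theorem 1]{DR}. For an infinite complex, the order by reverse inclusion always qualifies, while the order by inclusion qualifies exactly when the complex is locally finite.
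\end{example}

\begin{example}
The obstructions vanish for a spherical category with an initial or terminal object. One example is the opposite of the category of the sets $\{1,\dots,n\}$, $n\geq0$, and injections. Here each $I_h$ is the proper part of a Boolean lattice. Another is the category
$$\bullet\xrightarrow{\ x\ }\bullet\overset{u_1,u_2}{\rightrightarrows}\bullet\xrightarrow{\ y\ }\bullet,\qquad u_1x=u_2x,\quad yu_1=yu_2,$$
in which cancellation fails on both sides. On the other hand, a monoid is spherical only if it is a group.
\end{example}

\begin{example}\label{fourteen}
The two obstructions are independent. The poset generated by
$$a<b<c,\qquad a<b'<c,\qquad a<x,\qquad y<x,\qquad y<c$$
is spherical. It has only one morphism of length two, so $w=0$. It has no dimension function, since $d(a)-d(c)$ would equal both $2$ and $1$.

Now take the fourteen elements $a_0,b$ and $a_i,b_i,b'_i,c_i$ for $i=1,2,3$. Let $i$ and $j$ run through $\{1,2,3\}$, and impose the relations
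$$a_i<b<c_j,\qquad a_i<b_i'<c_i,\qquad a_0<b_i,\qquad a_i<b_i,\qquad b_i<c_j\ \ (i\ne j).$$
The nonempty open intervals are
$$(a_0,c_j)=\{b_i\mid i\ne j\},\qquad (a_i,c_j)=\{b,b_i\}\ \ (i\ne j),\qquad (a_i,c_i)=\{b,b_i'\}.$$
Each consists of two points, so the poset is spherical, and its three levels give a dimension function. Suppose it had an orientation. By (O2), the four signs around each of these diamonds have product $-1$. There are nine diamonds of the first two kinds, and every covering relation occurs in either none or exactly two of them. Multiplying gives $(-1)^9=1$, which is absurd. Thus $v=0$ and $w\ne0$.

Chandler \cite[Section 4]{Cha} left open whether every diamond transitive thin poset has a balanced coloring. This poset shows that the answer is no.
\end{example}

\section{Dual cells}\label{sec:cells}

For a simplicial complex, the nerves of the categories $J_h$ are the dual cells of \cite[Section 5]{DR}. In this section we attach a small chain complex to each $J_h$ and use it to detect the sphere condition.

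Let $K$ be closure-finite, with an incidence system $o$. Let $C_h$ be the free abelian group on the objects of $J_h$, where $(g,f)$ has degree $d(\mu)$ if $\mu$ is the target of $f$. Put
$$\partial j=\sum_{a:j\to j',\ \ell(a)=1}[a]\,j',$$
the sum being over morphisms of $J_h$. The proper factorizations in $J_h$ of a morphism $b$ of length two correspond bijectively to the objects of $I_b$. So $\partial^2=0$ by (O2). By (O1), a different choice of skeleton only changes the signs of basis elements.

\begin{proposition}\label{acyclic}
The complexes $C_h$ are acyclic for all noninvertible $h$ if and only if $K$ is spherical and $o$ is an orientation.
\end{proposition}

\begin{proof}
If $\ell(h)=1$, then $I_h$ is empty and $C_h$ is $[h]:\Z\to\Z$. This is acyclic exactly when $[h]=\pm1$. We may therefore assume that $o$ is an orientation. Let $\ell(h)=n\ge2$, and assume that $C_g$ is acyclic whenever $0<\ell(g)<n$. By induction, it suffices to show that $C_h$ is acyclic if and only if $I=I_h$ has the homology of $S^{n-2}$.

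Shift degrees so that the terminal object of $J_h$ has degree $-1$. The initial object $j_0$ then has degree $n-1$. Define a complex of free $I^{\op}$-modules by
$$Q_k=\bigoplus_{j\in I,\ \deg j=k}\Z[I(-,j)],$$
with differential given by composition with $\sum[a]a$. Augment it to $\uZ$ by sending the generator at an object $j$ of degree $0$ to $[a]$, where $a$ is the morphism from $j$ to the terminal object.

For $i=(g,f)\in I$, the under category $i/J_h$ is a skeleton of the category of factorizations of $g$. So the value at $i$ of the augmented complex is $C_g$, which is acyclic. Thus $Q$ is a free resolution of $\uZ$, and $Q\otimes_I\uZ$ computes $H_*(I)$. With its augmentation, $Q\otimes_I\uZ$ is the subcomplex $C'\subset C_h$ spanned by the objects other than $j_0$. Hence
$$H_*(C')\cong\widetilde H_*(I),\qquad C_h/C'=\Sigma^{n-1}\Z.$$

If $C_h$ is acyclic, it follows that $I$ has the homology of $S^{n-2}$. Conversely, suppose that it does. Then $H_{n-2}(C')\cong\Z$ is the group of top cycles of $C'$. The cycle $\partial j_0$ is nonzero and has all its coefficients equal to $\pm1$, so it is a generator. Therefore $C_h$ is acyclic.
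\end{proof}

\section{The chain duality of an orientation}\label{sec:T}

We continue with a closure-finite $K$ and an incidence system $o$.

\begin{definition}
The {\em cellular chain complex} with coefficients in a $K$-module $L$ is
$$\Lambda^o(L)_k=\Bigl(\bigoplus_{d(\mu)=k}L(\mu)\Bigr)\Big/\bigl(ux=[u]x\text{ for isomorphisms }u\bigr),\qquad\partial x=\sum_a[a]\,ax.$$
Here $x\in L(\mu)$, and $a$ runs through representatives of the faces of $\mu$ of length one.
\end{definition}

The differential is well defined by (O1), and has square zero by (O2). Put $W^o(\sigma)=\Lambda^o(P_\sigma)$. Since $\Lambda^o$ preserves colimits, $\Lambda^o(L)=W^o\otimes_KL$.

Choose representatives $f_i:\sigma\to\mu_i$ for the faces of $\sigma$, with $f_0=\id$. By (F1), the maps $n\mapsto f_i\otimes n$ give an isomorphism of graded groups
\begin{equation}\label{basis}
\bigoplus_i\Sigma^{d(\mu_i)}N(\mu_i)\xrightarrow{\cong}\Lambda^o(P_\sigma\otimes N).
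\end{equation}
Each face of $\mu_i$ has a unique representative $a$ such that $af_i$ is one of the $f_j$. So the differential is
\begin{equation}\label{diff}
\partial(f_i\otimes n)=\sum_j\ \sum_{af_i=f_j,\ \ell(a)=1}[a]\,f_j\otimes an.
\end{equation}
By Yoneda's Lemma there is a finite complex $T^oP_\sigma$, with underlying graded module $\bigoplus_i\Sigma^{-d(\mu_i)}P_{\mu_i}$, such that
$$\Hom(T^oP_\sigma,N)=\Lambda^o(P_\sigma\otimes N)$$
naturally in $N$. The same lemma makes $T^o$ a functor. With the symmetry $\tau^o$ given by interchange, it is a diagonal chain duality functor on $\Z(K)\Mod$. For the two posets of a finite simplicial complex, $W^o$ comes from the simplicial chains or cochains, and we obtain the functors of \cite[Section 6]{DR}.

Let $\varepsilon:T^oP_\sigma\to\Sigma^{-d(\sigma)}S_\sigma$ be the quotient map on the summand $i=0$, and zero on the others. It is a chain map by \eqref{diff}.

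\begin{proposition}\label{resolve}
The following are equivalent:
\begin{enumerate}
\item $K$ is spherical and $o$ is an orientation.
\item $\varepsilon$ is a weak equivalence for every $\sigma$.
\item $(T^oP_\sigma)(\rho)$ is acyclic whenever $\rho\not\cong\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
A basis of $(T^oP_\sigma)(\rho)$ is given by the pairs $(g,f_i)$ with $g:\mu_i\to\rho$. Those with $gf_i=h$ are the objects of a skeleton $J_h$. By \eqref{diff}, the differential preserves $h$. Up to a sign depending on the degree, it is the transpose of the differential of $C_h$. So
$$(T^oP_\sigma)(\rho)\cong\bigoplus_{h\in K(\sigma,\rho)}\Hom_\Z(C_h,\Z).$$
If $\rho\cong\sigma$, then every $h$ is invertible and $\varepsilon(\rho)$ is an isomorphism. Otherwise no $h$ is invertible and $S_\sigma(\rho)=0$. Now apply Proposition \ref{acyclic}.
\end{proof}

\begin{theorem}\label{exist}
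If $o$ is an orientation of a spherical category $K$, then $(T^o,\tau^o)$ is a diagonal chain duality on $\Z(K)\Mod$.
\end{theorem}

\begin{proof}
Write $T=T^o$ and $d=d(\sigma)$. For $N\in\Z(K)\Mod$, consider the composite
$$N(\sigma)=\Hom(P_\sigma,N)\xrightarrow{T}\Hom(TN,TP_\sigma)\xrightarrow{\varepsilon_*}\Sigma^{-d}\Lambda^o(N\otimes S_\sigma)\cong N(\sigma),$$
where the last isomorphism sends $n\otimes\id_\sigma$ to $n$. The composite is natural in $N$. For $N=P_\sigma$ it sends $\id_\sigma$ first to $\id_{TP_\sigma}$, then to $\varepsilon=f_0\otimes\id_\sigma$, and then to $\id_\sigma$. So it is the identity for every $N$.

Since $TN$ is a finite free complex, Proposition \ref{resolve} shows that $\varepsilon_*$ is a weak equivalence. Hence the arrow labelled $T$ is one as well, and Lemma \ref{ff} applies.
\end{proof}

\section{Diagonal chain dualities}\label{sec:nec}

Now let $K$ be an arbitrary small category with a diagonal chain duality $T$, and put $\lambda(L)=W\otimes_KL$. Both sides of \eqref{diag} preserve colimits in $N$. Passing to total complexes, we obtain
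$$\Hom(TC,N)\cong\lambda(C\otimes N)$$
for $C\in\ch(\Z(K)\Mod)$ and any bounded complex $N$ of $K$-modules. In particular, $\lambda(P_\sigma\otimes-)$ is exact and preserves weak equivalences of bounded complexes. We abbreviate $\lambda(u)(z)$ to $uz$.

Our first aim is to show that $K$ is closure-finite. Fix an object $\sigma$, and put $X=TP_\sigma$. Let $\eta\in\lambda(P_\sigma\otimes X)$ be the $0$-cycle corresponding to $\id_X$.

\begin{lemma}\label{three}
Let $M$ be a $K$-module and $N$ a bounded complex of $K$-modules.
\begin{enumerate}
\item The rule $u\mapsto(1\otimes u)\eta$ is a bijection from the chain maps $X\to N$ to the $0$-cycles of $\lambda(P_\sigma\otimes N)$.
\item The map $M(\sigma)\to\lambda(M\otimes X)$, $m\mapsto(m\otimes1)\eta$, is a weak equivalence.
\item If $\lambda(P_\rho\otimes N)$ is acyclic for every $\rho$, then $N$ is acyclic.
\end{enumerate}
\end{lemma}

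\begin{proof}
Part 1 follows from naturality in $N$. For part 2, consider the weak equivalence
$$\Hom(P_\sigma,M)\xrightarrow{e^*}\Hom(TX,M)\cong\lambda(X\otimes M)\cong\lambda(M\otimes X).$$
It is natural in $M$, and it sends $\id_\sigma$ to $\eta$ because $e_{P_\sigma}=\tau(\id_X)$. So it is the stated map. In part 3, $\Hom(TC,N)$ is acyclic for every finite free complex $C$. Taking $C=TP_\mu$ shows that $N(\mu)=\Hom(P_\mu,N)$ is acyclic.
\end{proof}

The key step is to let the diagonal of $P_\sigma$ coact on $X$.

\begin{proposition}\label{split}
There are decompositions of chain complexes $X(\rho)=\bigoplus_{f\in K(\sigma,\rho)}X_f$ such that $gX_f\subset X_{gf}$, and such that $X_f$ is acyclic unless $f$ is invertible. Every split monomorphism of $K$ is invertible.
\end{proposition}

\begin{proof}
Define $\Delta:P_\sigma\to P_\sigma\otimes P_\sigma$ and $\epsilon:P_\sigma\to\uZ$ by $\Delta f=f\otimes f$ and $\epsilon f=1$. By Lemma \ref{three}(1) there is a unique chain map $\theta:X\to P_\sigma\otimes X$ with
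$$(1\otimes\theta)\eta=(\Delta\otimes1)\eta.$$
Under the same bijection, $(\epsilon\otimes1)\theta$ corresponds to $\eta$. The maps $(1\otimes\theta)\theta$ and $(\Delta\otimes1)\theta$ correspond to $(\Delta\otimes1\otimes1)(\Delta\otimes1)\eta$ and $(1\otimes\Delta\otimes1)(\Delta\otimes1)\eta$, which are equal. Hence
$$(\epsilon\otimes1)\theta=\id,\qquad(1\otimes\theta)\theta=(\Delta\otimes1)\theta.$$
For $x\in X(\rho)$, write $\theta x=\sum_ff\otimes\theta_fx$, a finite sum. The two identities say that the $\theta_f$ are orthogonal idempotent chain maps with $\sum_f\theta_fx=x$. Let $X_f$ be the image of $\theta_f$. It consists of the $x$ with $\theta x=f\otimes x$, so $gX_f\subset X_{gf}$.

Let $M=P_\mu$, and define
$$\psi:M(\sigma)\otimes X\to M\otimes X,\qquad m\otimes x\mapsto(m\otimes1)\theta x.$$
Thus $\psi(m\otimes x)=fm\otimes x$ for $x\in X_f$. We claim that $\psi$ is a weak equivalence. For any $\rho$, consider
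$$M(\sigma)\otimes P_\rho(\sigma)\longrightarrow M(\sigma)\otimes\lambda(P_\rho\otimes X)\xrightarrow{\lambda(1\otimes\psi)}\lambda(P_\rho\otimes M\otimes X).$$
The first arrow comes from Lemma \ref{three}(2), and is a weak equivalence because $M(\sigma)$ is free abelian. The composite sends $m\otimes n$ to
$$(n\otimes m\otimes1)(1\otimes\theta)\eta=(n\otimes m\otimes1)(\Delta\otimes1)\eta.$$
So it is the weak equivalence of Lemma \ref{three}(2) for the module $P_\rho\otimes M$. The second arrow is therefore a weak equivalence. The claim follows from Lemma \ref{three}(3), applied to the mapping cone of $\psi$.

Consequently, for each $f:\sigma\to\rho$, composition with $f$ gives an isomorphism
$$\Z[K(\mu,\sigma)]\otimes H_*(X_f)\to\Z[K(\mu,\rho)]\otimes H_*(X_f).$$
If $H_*(X_f)\ne0$, then $K(\mu,\sigma)\to K(\mu,\rho)$ is bijective for all $\mu$, so $f$ is invertible.

Since $TX\simeq P_\sigma$, the finite free complex $X$ is not acyclic. As $X_u\cong X_{\id}$ for invertible $u$, the complex $X_{\id}$ is not acyclic. If $rf=\id_\sigma$, then $X_{\id}$ is a retract of $X_f$, so $f$ is invertible. The object $\sigma$ was arbitrary, so the last assertion follows.
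\end{proof}

The modules $S_\sigma$ are now defined. Put $V_\sigma=\lambda(S_\sigma)$.

\begin{proposition}\label{finite}
For each $\sigma$ there is an integer $d(\sigma)$ such that $V_\sigma\simeq\Sigma^{d(\sigma)}\Z$, and there is a weak equivalence $TP_\sigma\to\Sigma^{-d(\sigma)}S_\sigma$. The category $K$ is closure-finite.
\end{proposition}

\begin{proof}
Write $V=V_\sigma$ and $G=G_\sigma$. By \eqref{untwist} there is an isomorphism
\begin{equation}\label{key}
\Hom(TP_\mu,S_\sigma)\cong\lambda(P_\mu\otimes S_\sigma)\cong\Z[K(\mu,\sigma)]\otimes V.
\end{equation}
It is natural in $\mu$, and equivariant for the diagonal action of $G$ on the right. The group $\Hom(P_\nu,S_\sigma)$ is a free $\Z[G]$-module of rank one if $\nu\cong\sigma$, and is zero otherwise. So \eqref{key} is a finite complex of finitely generated free $\Z[G]$-modules. For $\mu=\sigma$ it has $\Z[G]\otimes V$ as a direct summand. Taking coinvariants shows that $V$ is a finite complex of finitely generated free abelian groups.

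Let $Y=X_{\id}$, a bounded complex of free abelian groups. Dividing $X$ by the $X_f$ with $f$ noninvertible gives a weak equivalence $X\to S_\sigma\otimes Y$. With Lemma \ref{three}(2) we obtain weak equivalences
$$P^\sigma(\mu)\to\lambda(P_\mu\otimes X)\to P^\sigma(\mu)\otimes V\otimes Y,$$
natural in $\mu$. Take homology and then the colimit over $\mu$. Since the colimit of $P^\sigma$ is $\Z$, we find that $H_*(V\otimes Y)$ is $\Z$, in degree zero. By the K\"unneth formula, $H_*(V\otimes\F_p)$ is one-dimensional for every prime $p$. Hence $V\simeq\Sigma^d\Z$ for some $d$, and then $Y\simeq\Sigma^{-d}\Z$. This proves the first assertion.

For $\mu=\sigma$, the $d$-th homology of the left side of \eqref{key} is now $\Hom(S_\sigma,S_\sigma)$, a free $\Z[G]$-module of rank one. That of the right side is $\Z[K(\sigma,\sigma)]\otimes H_d(V)$. Applying $\F_2\otimes_{\Z[G]}-$ shows that $G$ has a single orbit on $K(\sigma,\sigma)$. So every endomorphism is invertible.

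For fixed $\mu$, the left side of \eqref{key} is nonzero for only finitely many isomorphism classes of $\sigma$. For each of these, finite generation shows that $G_\sigma$ has finitely many orbits on $K(\mu,\sigma)$. This is (F2).

For (F1), it remains to show that the stabilizer in $G$ of any $f\in K(\mu,\sigma)$ is trivial. If not, it contains a cyclic group $H$ which is infinite or of prime order $p$. Since $f\otimes V$ is an $H$-invariant direct summand of \eqref{key}, each $V_k$ is a projective $\Z[H]$-module. It also has finite rank over $\Z$. If $H$ is infinite, this forces $V_k=0$. If $H$ has order $p$, then $V_k\otimes\F_p$ is free over the local ring $\F_p[H]$, so $p$ divides the rank of $V_k$. Both are impossible, because $V$ has Euler characteristic $\pm1$.
\end{proof}

The next lemma does not require $T$ to be diagonal, and we use it again in Section \ref{sec:local}.

\begin{lemma}\label{dim}
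Let $K$ be closure-finite, and let $T$ be a chain duality with weak equivalences $TP_\sigma\to\Sigma^{-d(\sigma)}S_\sigma$ for all $\sigma$.
\begin{enumerate}
\item The homology of $\Hom(TP_\sigma,S_\mu)$ is concentrated in degree $d(\mu)$, where it is $P^\mu(\sigma)$, naturally in $\sigma$.
\item $d$ is a dimension function.
\item Suppose that $o$ is an incidence system, and that $B_T$ and $B_{T^o}$ are weakly equivalent as bimodule complexes. Then $K$ is spherical and $o$ is an orientation.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from the weak equivalences
$$P^\mu(\sigma)=\Hom(P_\mu,P_\sigma)\to\Hom(TP_\sigma,TP_\mu)\to\Sigma^{-d(\mu)}\Hom(TP_\sigma,S_\mu).$$

For part 2, note first that $d$ is constant on isomorphism classes. Let $f:\sigma\to\mu$ have length one. Then $S_\mu(\sigma)=0$, so $\Ext^1(S_\sigma,S_\mu)=\Hom(R_\sigma,S_\mu)$. This group is nonzero: send $uf$ to $u$ for each isomorphism $u$, and send all other morphisms to zero. On the other hand,
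$$\Ext^1(S_\sigma,S_\mu)=H_{d(\sigma)-1}\Hom(TP_\sigma,S_\mu).$$
So $d(\sigma)-1=d(\mu)$ by part 1. Part 2 follows, because a noninvertible $h$ is a composite of $\ell(h)$ morphisms of length one.

In part 3, the finite free complexes $B_T(\sigma,-)$ and $B_{T^o}(\sigma,-)$ are chain homotopy equivalent. So are their duals $TP_\sigma$ and $T^oP_\sigma$. Thus condition 3 of Proposition \ref{resolve} holds.
\end{proof}

\begin{theorem}\label{normal}
If $\Z(K)\Mod$ has a diagonal chain duality $(T,\tau)$, then $K$ is spherical, and $(T,\tau)$ is equivalent to $(T^o,\tau^o)$ for an orientation $o$.
\end{theorem}

\begin{proof}
By Proposition \ref{finite} and Lemma \ref{dim}, $K$ is closure-finite and $d$ is a dimension function. Consider the modules $L=P_\sigma\otimes N$, where $N$ is $\uZ$ or some $P_\rho$. We have $F_kL=P_\sigma\otimes F_kN$, and $\lambda(P_\sigma\otimes-)$ is exact. So the complexes $\lambda(F_kL)$ form a finite filtration of $\lambda(L)$, with quotients $\lambda(\gr_kL)$. If $f_i:\sigma\to\mu_i$ represent the faces of $\sigma$, then $n\otimes u\mapsto uf_i\otimes un$ gives an isomorphism
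$$\bigoplus_{d(\mu_i)=k}N(\mu_i)\otimes S_{\mu_i}\cong\gr_kL.$$
Hence $\lambda(\gr_kL)\cong\bigoplus N(\mu_i)\otimes V_{\mu_i}$ has homology only in degree $k$. Lemma \ref{dec} joins $\lambda(L)$ to a complex $\lambda(L)^c$ by weak equivalences. These are natural for all module maps between such modules $L$, since every module map preserves the filtration.

Choose a generator $z_\mu$ of $H_{d(\mu)}(V_\mu)=\lambda(P_\mu)^c_{d(\mu)}$ for each $\mu$. For $x\in L(\mu)$, let $\langle x\rangle\in\lambda(L)^c$ be the image of $z_\mu$ under $x:P_\mu\to L$. The computation above says that
\begin{equation}\label{basis2}
\bigoplus_i\Sigma^{d(\mu_i)}N(\mu_i)\to\lambda(L)^c,\qquad n\mapsto\langle f_i\otimes n\rangle,
\end{equation}
is bijective. In particular, any representatives of the faces of $\mu$ give a basis of $\lambda(P_\mu)^c$. We may therefore define integers $[u]=\pm1$ and $[a]$ by
$$\langle u\rangle=[u]z_\mu,\qquad\partial z_\mu=\sum_a[a]\langle a\rangle.$$
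Here $u$ is an isomorphism with source $\mu$, and $a$ runs through any representatives of the faces of $\mu$ of length one. By naturality,
\begin{equation}\label{rel}
\langle ux\rangle=[u]\langle x\rangle,\qquad\partial\langle x\rangle=\sum_a[a]\langle ax\rangle.
\end{equation}
The first formula shows that $[a]$ does not depend on the representatives of the other faces, and that $[uf]=[u][f]$ when $\ell(f)\le1$. Computing $\partial\langle u\rangle$ in two ways gives $[au]=[a][u]$. This is (O1). For $h$ of length two with source $\mu$, the coefficient of $\langle h\rangle$ in $\partial^2z_\mu=0$ is the sum in (O2). So we have an incidence system $o$.

By \eqref{rel}, the rule $x\mapsto\langle x\rangle$ is a natural chain map $\Lambda^o(L)\to\lambda(L)^c$. By \eqref{basis} and \eqref{basis2} it is an isomorphism. Take $L=P_\sigma\otimes P_\rho$, and apply naturality to the morphisms of $K\times K$ and to the interchange of the factors. This shows that $(T,\tau)$ is equivalent to $(T^o,\tau^o)$. Lemma \ref{dim}(3) finishes the proof.
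\end{proof}

\begin{proposition}\label{unique}
Isomorphic orientations give equivalent chain dualities. Conversely, if $B_{T^o}$ and $B_{T^{o'}}$ are weakly equivalent as bimodule complexes, then the orientations $o$ and $o'$ are isomorphic.
\end{proposition}

\begin{proof}
If signs $s(\mu)$ relate $o$ to $o'$, then multiplying $L(\mu)$ by $s(\mu)$ gives a natural isomorphism $\Lambda^o(L)\cong\Lambda^{o'}(L)$. This proves the first statement.

For a bimodule complex $B$ and an objectwise free module $N$, form the derived tensor product $B(\sigma,-)\otimes^{\mathbb L}_KN$ by the bar construction. It is functorial in $B$, $\sigma$ and $N$, is exact in such $N$, and preserves weak equivalences in $B$. For $B=B_{T^o}$ it is naturally weakly equivalent to $\Lambda^o(P_\sigma\otimes N)$.

For $N=S_\sigma$ its homology is $\Z$ in degree $d(\sigma)$, so $d=d'$. For $N=\gr_k\uZ$ its homology is $W^o_k(\sigma)$, and the connecting homomorphisms are the differentials of $W^o$. We thus obtain an isomorphism $W^o\cong W^{o'}$ of complexes of $K^{\op}$-modules. It multiplies the generator $\id_\sigma$ of $W^o_{d(\sigma)}(\sigma)\cong\Z$ by a sign $s(\sigma)$. By naturality it multiplies the class of $f:\sigma\to\rho$ by $s(\rho)$. Compatibility with the relations $u=[u]\id_\sigma$ and with $\partial\,\id_\sigma$ now gives $[f]'=s(\rho)[f]s(\sigma)$ for $\ell(f)\le1$.
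\end{proof}

By Theorems \ref{exist} and \ref{normal}, a diagonal chain duality exists exactly when $K$ is spherical and has an orientation. With Proposition \ref{unique}, they show that $o\mapsto(T^o,\tau^o)$ is a bijection from isomorphism classes of orientations to equivalence classes of diagonal chain dualities. Theorem \ref{main} now follows from Propositions \ref{torsor} and \ref{coeff}.

\section{Local chain dualities}\label{sec:local}

Let $K$ be a poset, with a morphism $\sigma\to\rho$ when $\sigma\le\rho$. Then $P_\sigma$ is supported on $K_{\ge\sigma}$, and $K$ is closure-finite exactly when all of these sets are finite.

\begin{definition}
A chain duality $T$ on $\Z(K)\Mod$ is {\em local} if $(TP_\sigma)(\rho)$ is acyclic whenever $\sigma\not\le\rho$.
\end{definition}

For the simplices of a complex ordered by reverse inclusion, this holds whenever $T$ restricts to every subcomplex.

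Let $o$ be an orientation of a spherical poset, and let $s:K\to\{\pm1\}$ be locally constant, that is, constant on components. The complex $B_{T^o}(\sigma,\rho)$ is zero unless $\sigma$ and $\rho$ lie in the same component, so $s\tau^o$ is another symmetry. The criterion of Lemma \ref{ff} does not involve the symmetry, so $(T^o,s\tau^o)$ is a chain duality. It is local by construction.

\begin{lemma}\label{localsimple}
If $T$ is a local chain duality, then $K$ is closure-finite, and there are weak equivalences $TP_\sigma\to\Sigma^{-d(\sigma)}S_\sigma$ for suitable integers $d(\sigma)$.
\end{lemma}

\begin{proof}
Put $X=TP_\sigma$. By Lemma \ref{ff},
$$X(\rho)=\Hom(P_\rho,TP_\sigma)\simeq\Hom(T^2P_\sigma,TP_\rho)\simeq(TP_\rho)(\sigma).$$
So $X(\rho)$ is acyclic unless $\sigma\le\rho\le\sigma$. Let $X'\subset X$ agree with $X$ on $K_{\ge\sigma}$ and vanish elsewhere. Then $X\leftarrow X'\to S_\sigma\otimes X(\sigma)$ are weak equivalences.

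The complex $X(\sigma)$ is finitely generated. Hence, in the derived category, $X$ is a finite sum of shifts of modules $S_\sigma\otimes A$ with $A$ cyclic and nonzero. By Lemma \ref{ff} the endomorphism ring of $X$ there is $\Z$. So there is a single summand, and its group $A$ is infinite cyclic. Since $X$ is finite and free, the resulting isomorphism in the derived category is represented by a chain map $X\to\Sigma^{-d(\sigma)}S_\sigma$.

Finally, $P_\sigma\simeq TX$, and $TX$ has a finite filtration whose quotients are shifts of complexes $TP_\mu$. Each of these has homology at only one object. So $P_\sigma$ has finite support.
\end{proof}

\begin{theorem}\label{localnormal}
If $(T,\tau)$ is a local chain duality, then $K$ is spherical, and $(T,\tau)$ is equivalent to some $(T^o,s\tau^o)$. The orientation $o$ is unique up to isomorphism, and $s$ is unique.
\end{theorem}

\begin{proof}
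By Lemmas \ref{localsimple} and \ref{dim}, $d$ is a dimension function. Filter $B=B_T$ by the subcomplexes $\Hom(TP_\sigma,F_kP_\rho)$. Since $K$ is a poset,
$$\gr_kP_\rho=\bigoplus_{d(\mu)=k}P^\mu(\rho)\otimes S_\mu,$$
naturally in $\rho$. By Lemmas \ref{dim}(1) and \ref{dec}, $B$ is weakly equivalent to a bimodule complex with
$$B^c_k(\sigma,\rho)=\bigoplus_{d(\mu)=k}P^\mu(\sigma)\otimes P^\mu(\rho).$$
This is the free graded bimodule on generators $b_\mu\in B^c_{d(\mu)}(\mu,\mu)$. Write $\partial b_\mu=\sum_\nu[\mu\to\nu]\,b_\nu$, where $\nu$ runs through the elements covering $\mu$. Since $\partial^2=0$, these coefficients form an incidence system $o$, and $B^c=B_{T^o}$. By Lemma \ref{dim}(3), $K$ is spherical and $o$ is an orientation.

It remains to compare the symmetries. The $b_\mu$ with $|K_{\ge\mu}|\le n$ generate a subcomplex of $B^c$. These subcomplexes exhaust $B^c$, and their successive quotients are free with zero differential. So the complex of bimodule maps $\Hom(B^c,-)$ preserves weak equivalences. In particular there is a weak equivalence $\phi:B^c\to B$, and it induces a weak equivalence
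$$\Hom(B^c,B^c)\to E:=\Hom(B^c,B).$$
The source is zero in positive degrees, because $B^c(\mu,\mu)$ is zero above degree $d(\mu)$. Its elements of degree zero have the form $b_\mu\mapsto r(\mu)b_\mu$. All incidence numbers are nonzero, so such a map is a cycle exactly when $r$ is locally constant. Thus $H_n(E)=0$ for $n>0$, and the endomorphism ring of $B^c$ in the derived category is $H^0(K;\Z)$.

The map $\tau\phi\tau^o$ is another weak equivalence. It is therefore homotopic to $\phi s$ for a locally constant sign $s$. Let $\Z/2$ act on $E$ by $\alpha\mapsto\tau\alpha(s\tau^o)$. This action fixes the homology class of $\phi$. Let $Q\to\Z$ be the standard free $\Z[\Z/2]$-resolution. Since $E$ has no homology in positive degrees, we can construct, one degree at a time, an equivariant chain map $Q\to E$ which sends the generator of $Q_0$ to $\phi$. Its adjoint and the augmentation give weak equivalences
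$$B\longleftarrow Q\otimes B^c\longrightarrow B^c.$$
They respect the symmetries when $B^c$ is given $s\tau^o$ and $Q\otimes B^c$ the diagonal symmetry. So $(T,\tau)$ is equivalent to $(T^o,s\tau^o)$.

The uniqueness of $o$ follows from Proposition \ref{unique}. An equivalence between $(T^o,s\tau^o)$ and $(T^o,s'\tau^o)$ gives an automorphism $r$ of $B^c$ in the derived category with $rs\tau^o=s'\tau^or$. But $r$ is a locally constant sign, so it commutes with $\tau^o$, and $s=s'$.
\end{proof}

Together with Proposition \ref{torsor} and Theorem \ref{normal}, this proves Theorem \ref{local}. In particular, over a connected simplicial complex Ranicki's chain duality is the only local one, up to equivalence, a shift, a twist by a double cover, and the sign of the symmetry.

\end{document}
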